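\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[a4paper,margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Sp}{{\mathbb S}}
\newcommand{\D}{{\mathscr D}}
\newcommand{\HH}{{\mathscr H}}
\newcommand{\PP}{{\mathscr P}}
\newcommand{\EE}{{\mathscr E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{{\rm loc}}
\DeclareMathOperator{\dv}{div}

\title[Pohozaev's theorem for critical fractional equations]{Pohozaev's theorem for sign-changing solutions\\ of critical fractional equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The critical Dirichlet problem for the fractional Laplacian has no nontrivial solution, of any sign, in a strictly star-shaped domain with an edge. This covers every convex polytope. The same holds in a generic smooth star-shaped domain.
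\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $\Omega\subset\R^N$, $N\geq3$, be smooth, bounded and star-shaped. Since the work of Pohozaev \cite{P} in 1965 it has been known that
\begin{equation}\label{local}
\begin{cases}
-\Delta u=|u|^{\frac4{N-2}}u&\text{in $\Omega$,}\\
u=0&\text{on $\partial\Omega$}
\end{cases}
\end{equation}
has only the trivial solution. Together with the existence theorems of Coron \cite{C} and Bahri and Coron \cite{BC}, this shows that the solvability of \eqref{local} depends on the shape of the domain. Now let $N\geq2$, $s\in(0,1)$ and $p=(N+2s)/(N-2s)$. The fractional counterpart of \eqref{local} is
\begin{equation}\label{prob}
\begin{cases}
(-\Delta)^su=|u|^{p-1}u&\text{in $\Omega$,}\\
u=0&\text{in $\R^N\setminus\Omega$,}
\end{cases}
\end{equation}
where $(-\Delta)^s$ is the Fourier multiplier $|\xi|^{2s}$. A weak solution is a function $u$ in
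\[
X_0(\Omega)=\{u\in\dot H^s(\R^N):\text{$u=0$ a.e.\ in $\R^N\setminus\Omega$}\}
\]
such that
\[
\int_{\R^N}(-\Delta)^{s/2}u\,(-\Delta)^{s/2}\varphi\,dx=\int_\Omega|u|^{p-1}u\varphi\,dx\qquad\text{for all $\varphi\in X_0(\Omega)$.}
\]

Secchi, Shioji and Squassina \cite{SSS} extended Coron's theorem to \eqref{prob}, and Mosconi, Shioji and Squassina \cite{MSS} found solutions in certain contractible domains. In star-shaped domains, positive solutions were excluded by Fall and Weth \cite{FW} and by Ros-Oton and Serra \cite{RS2}. The latter authors also excluded bounded sign-changing solutions for supercritical powers. The case of sign-changing solutions at the critical power is posed as an open problem in \cite{RS2}, and again in \cite{MSS}. To our knowledge, no bounded domain of $\R^N$, $N\geq2$, was known in which \eqref{prob} has only the trivial solution.

Call a bounded open set \emph{strictly star-shaped} if it is star-shaped with respect to every point of some ball. A \emph{wedge of angle} $\theta\in(0,2\pi)$ is a rotated copy of $S_\theta\times\R^{N-2}$, where $S_\theta\subset\R^2$ is an open sector of opening $\theta$ with vertex $0$. A wedge $\Lambda$ is \emph{tangent} to $\Omega$ at $x_0\in\partial\Omega$ if each compact subset of $\Lambda$ is contained in $(\Omega-x_0)/r$ for small $r>0$, and each compact subset of $\R^N\setminus\overline\Lambda$ is disjoint from $(\Omega-x_0)/r$ for small $r>0$. If in addition $\theta\neq\pi$, we call $x_0$ an \emph{edge point}. Our main theorem says that one such point is enough.

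\begin{theorem}\label{main}
Let $N\geq2$ and $s\in(0,1)$. If $\Omega$ is strictly star-shaped and has an edge point, then $u=0$ is the only weak solution of \eqref{prob}.
\end{theorem}

\begin{corollary}\label{cor}
Problem \eqref{prob} has no nontrivial weak solution when $\Omega$ is
\begin{itemize}
\item[(i)] the interior of a convex polytope;
\item[(ii)] a bounded convex planar domain whose boundary is not $C^1$;
\item[(iii)] a wedge of angle $\theta\neq\pi$.
\end{itemize}
\end{corollary}

\noindent
Theorem \ref{main} also applies to half-balls and finite cylinders. For smooth domains we have a generic result. Given $m\in\{2,3,\dots,\infty\}$, let $\PP^m$ be the open set of positive functions in $C^m(\Sp^{N-1})$, and put
\[
\Omega_\rho=\{r\omega:\omega\in\Sp^{N-1},\ 0\leq r<\rho(\omega)\},\qquad\rho\in\PP^m.
\]
Up to translations, these are the strictly star-shaped domains of class $C^m$.

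\begin{theorem}\label{generic}
Let $N\geq2$ and $s\in(0,1)$. The set of $\rho\in\PP^m$ for which \eqref{prob} has a nontrivial weak solution in $\Omega_\rho$ is meagre in $\PP^m$.
\end{theorem}

\noindent
In particular, nonexistence holds in a dense set of smooth uniformly convex domains. We do not claim that the exceptional set is empty, and our results do not decide the case of the ball or, equivalently, of the half-space.

The classical proof for $s=1$ has two steps. Pohozaev's identity shows that the normal derivative of $u$ vanishes on an open part of $\partial\Omega$. The extension of $u$ by zero then solves the equation across that part, and interior unique continuation gives $u=0$. For $s<1$ the first step survives. By \cite[Theorem 1.1]{RS2}, a bounded solution in a $C^{1,1}$ domain satisfies
\begin{equation}\label{poh}
\int_{\partial\Omega}\Big(\frac u{d^s}\Big)^2(x\cdot n)\,dS=0,
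\end{equation}
where $d$ is the distance to $\partial\Omega$ and $n$ is the outer normal. The second step fails, because $(-\Delta)^su$ need not vanish outside $\Omega$; see \cite{DSV} for a discussion of this question.

Our approach is to show that $u$ vanishes to finite order at every boundary point, and that its blow-up limits solve a linear problem together with their first derivatives. Over a half-space such limits exist: the $(1+s)$-homogeneous solution of the thin obstacle problem \cite{CSS} is one. The key fact, Proposition \ref{liouville}, is that they exist over no other wedge. We prove it by separating variables and showing that the resulting Heun equation is determined by its monodromy. For Theorem \ref{generic} we show that the domains which carry solutions are controlled by finitely many parameters at a time.

Several ideas come from elsewhere. That a corner can obstruct an overdetermined problem is the theme of \cite{BPS,EH} in scattering theory. One-sided dilations are used in \cite{RS2}. Proposition \ref{doubling} is a variant of the frequency estimates in \cite{FF,DFV}. Sphero-conal coordinates are classical in diffraction by sectors \cite{KL}, and comparing two equations with equal monodromy through a determinant goes back to Riemann. Lemma \ref{compare} is in the spirit of the determining modes of Foias and Prodi \cite{FP}.

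\section{Preliminary results}

\noindent
We write
\[
\alpha=N-2s,\qquad a=1-2s,\qquad f(t)=|t|^{p-1}t,\qquad F(t)=\frac{|t|^{p+1}}{p+1}.
\]
Points of $\R^{N+1}_+$ are denoted by $z=(x,y)$, and $d\mu=y^a\,dz$. The symbol $\partial_i$ always denotes a derivative in $x$. Let $B_R^+$ be the half-ball of radius $R$, and let $H^1_\loc$ be the space of functions $U$ with $U,\nabla U\in L^2(B_R^+,\mu)$ for all $R$. Let $\D$ be the completion of $C_c^\infty(\overline{\R^{N+1}_+})$ for the norm $\|U\|^2=\int|\nabla U|^2d\mu$, and let $\D_\Omega$ be the closed subspace of functions whose trace vanishes outside $\Omega$.

We use the following standard facts; see \cite{CS,FKS}. Bounded sets of $H^1_\loc$ are precompact in each $L^2(B_R^+,\mu)$, and
\begin{equation}\label{sob}
\|U(\cdot,0)\|_{L^{p+1}}\leq C\|U(\cdot,0)\|_{\dot H^s}\leq C'\|U\|\qquad\text{for $U\in\D$.}
\end{equation}
Integration along vertical segments gives, for every $A\subset\R^N$ and $\eps>0$,
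\begin{equation}\label{trace}
\int_AU(x,0)^2dx\leq\int_{A\times(0,1)}\big(\eps|\nabla U|^2+C_\eps U^2\big)\,d\mu.
\end{equation}

Throughout this section $\Omega$ is bounded and star-shaped with respect to every point of the ball $\{|x|<\eps_0\}$, and $u\neq0$ is a weak solution of \eqref{prob}. After multiplying $u$ by a constant, its Caffarelli--Silvestre extension $W\in\D_\Omega$ satisfies
\begin{equation}\label{ext}
\int\nabla W\cdot\nabla\Phi\,d\mu=\int_{\R^N}f(u)\Phi(x,0)\,dx\qquad\text{for all $\Phi\in\D_\Omega$.}
\end{equation}
We set $J(U)=\frac12\|U\|^2-\int F(U(x,0))\,dx$. A vector field $Y=(X,y\chi)$ is \emph{admissible} if $X$ and $\chi$ are smooth and compactly supported in $\overline{\R^{N+1}_+}$, with values in $\R^N$ and $\R$. For such a field we define
\[
T(Y)=\int\Big(\frac12(\dv Y+a\chi)|\nabla W|^2-DY\nabla W\cdot\nabla W\Big)d\mu-\int_{\R^N}F(u)\dv_xX(x,0)\,dx.
\]
The next lemma replaces \eqref{poh} in a nonsmooth domain.

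\begin{lemma}\label{stat}
For every admissible $Y$ we have $T(Y)=0$ and $Y\cdot\nabla W\in\D_\Omega$. In particular $\partial_iW\in H^1_\loc$, and its trace $\partial_iu$ vanishes outside $\Omega$. Moreover,
\begin{equation}\label{lin}
\int\nabla\partial_iW\cdot\nabla\Phi\,d\mu=\int_{\R^N}f'(u)\,\partial_iu\,\Phi(x,0)\,dx
\end{equation}
for every $\Phi\in\D_\Omega$ with bounded support.
\end{lemma}

\begin{proof}
By linearity we may assume $|X|<\eps_0$. For small $t\geq0$ the map $\Theta_t(z)=(1-t)z+tY(z)$ is a diffeomorphism of $\overline{\R^{N+1}_+}$, and it sends $\Omega\times\{0\}$ into itself. Hence $W_t=W\circ\Theta_t^{-1}\in\D_\Omega$. A change of variables shows that $J(W_t)$ is smooth in $t$, with derivative
\[
T(Y)-\Big(\frac\alpha2\|W\|^2-N\int F(u)\,dx\Big)
\]
at $t=0$. The bracket vanishes by \eqref{ext} with $\Phi=W$, since $N/(p+1)=\alpha/2$. Thus
\begin{equation}\label{up}
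J(W_t)-J(W)=tT(Y)+O(t^2).
\end{equation}

Let $w_t$ be the trace of $W_t-W$, so that $w_t\to0$ in $L^{p+1}$. By \eqref{ext} with $\Phi=W_t-W$,
\begin{align*}
J(W_t)-J(W)&=\frac12\|W_t-W\|^2-\int\big(F(u+w_t)-F(u)-f(u)w_t\big)dx\\
&\geq\frac12\|W_t-W\|^2-C\int\big(|u|^{p-1}w_t^2+|w_t|^{p+1}\big)dx.
\end{align*}
By H\"older's inequality and \eqref{sob}, for every $M>0$ the last integral is at most
\[
C\Big(\|u1_{\{|u|>M\}}\|_{L^{p+1}}^{p-1}+\|w_t\|_{L^{p+1}}^{p-1}\Big)\|W_t-W\|^2+M^{p-1}\int_\Omega w_t^2\,dx.
\]
Fix $M$ large and apply \eqref{trace}. Since $\nabla W\in L^2(\mu)$, we have $\int_{\Omega\times(0,1)}(W_t-W)^2d\mu\leq Ct^2$. Therefore
\begin{equation}\label{down}
J(W_t)-J(W)\geq\frac14\|W_t-W\|^2-Ct^2\qquad\text{for small $t>0$.}
\end{equation}
From \eqref{up} and \eqref{down} we get $T(Y)\geq0$. The same holds for $-Y$, so $T(Y)=0$, and then $\|W_t-W\|\leq Ct$. Hence the pointwise limit $(z-Y)\cdot\nabla W$ of $(W_t-W)/t$ belongs to $\D_\Omega$. Comparing with the case $Y=0$, we obtain $Y\cdot\nabla W\in\D_\Omega$.

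It follows that $\partial_iW\in H^1_\loc$. The difference quotients of $W$ in the variable $x_i$ thus converge in $H^1_\loc$, and those of $u$ converge in $L^{p+1}$. If the trace of $\Phi$ has compact support in $\Omega$, we may insert difference quotients of $\Phi$ in \eqref{ext}, and \eqref{lin} follows. A general $\Phi$ is the limit of $\Phi(\lambda\,\cdot)$ as $\lambda\downarrow1$, and $\lambda^{-1}\overline\Omega\subset\Omega$ for $\lambda>1$.
\end{proof}

\noindent
Fix $x_0\in\partial\Omega$ and let $z_0=(x_0,0)$. Let $d\nu=y^a\,dS$ on the hemisphere $\Sp^N_+$, and set
\[
V(t,\omega)=e^{\alpha t/2}W(z_0+e^t\omega),\qquad g(t)=\Big(\int_{\Sp^N_+}V(t,\omega)^2d\nu\Big)^{1/2}.
\]

\begin{proposition}\label{doubling}
There exist $t_0<0$ and $K>0$ such that $g>0$ and $0<g'\leq Kg$ on $(-\infty,t_0]$.
\end{proposition}

\begin{proof}
Define
\[
q(t)=\int_{\Sp^N_+}V_t^2\,d\nu,\qquad Q(t)=\int_{\Sp^N_+}\Big(|\nabla_\omega V|^2+\frac{\alpha^2}4V^2\Big)d\nu,\qquad P(t)=\int_{\Sp^{N-1}}|V|^{p+1}dS.
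\]
Then $\|W\|^2=\int_\R(q+Q)\,dt$, and the analogous formula holds for every element of $\D$. The derivative $V_t$ corresponds to $\frac\alpha2W+(z-z_0)\cdot\nabla W$, which by Lemma \ref{stat} agrees with an element of $\D$ for $|z-z_0|<1$. Hence
\[
V\in H^1\big((-\infty,0);H^1(\nu)\big),\qquad V_t\in H^1\big((-\infty,0);L^2(\nu)\big).
\]
The trace inequality on the hemisphere gives $P\leq CQ^{(p+1)/2}$. So $g,q,Q,P$ are continuous on $(-\infty,0)$ and tend to $0$ at $-\infty$.

Let $\zeta$ be a smooth function of $t=\log|z-z_0|$ which is constant near $-\infty$ and zero near $+\infty$. Equation \eqref{ext} says that $J'(W)(\zeta W)=0$, which means
\begin{equation}\label{vir}
\tfrac12(g^2)''=q+Q-P.
\end{equation}
The field $Y=\zeta\,(z-z_0)$ is admissible, and in the variables $(t,\omega)$ we have
\[
T(Y)-\frac\alpha2J'(W)(\zeta W)=\int_\R\zeta'\Big(\frac{Q-q}2-\frac P{p+1}\Big)dt.
\]
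The left-hand side is zero and $\zeta'\in C_c^\infty(\R)$ is arbitrary. Thus $q=Q-2P/(p+1)$. In particular $Q\leq2q$ near $-\infty$, and \eqref{vir} gives
\[
\tfrac12(g^2)''=2q-\frac{p-1}{p+1}P\geq2q-Cq^{(p+1)/2}.
\]
Where $g>0$ we have $(g')^2\leq q$, and the right-hand side is increasing in $q$ for small $q$. Hence there is $t_0<0$ such that
\begin{equation}\label{ode}
gg''\geq(g')^2\big(1-C|g'|^{p-1}\big),\qquad C|g'|^{p-1}\leq\tfrac12
\end{equation}
at all points $t\leq t_0$ with $g(t)>0$.

The function $g$ is continuous, nonnegative, and convex where it is positive. So it is convex on $(-\infty,t_0]$. If $g(t_1)=0$ for some $t_1\leq t_0$, then $g=0$ on $(-\infty,t_1]$, because $g(-\infty)=0$. Since $W$ is analytic in $\R^{N+1}_+$, this forces $W=0$, which is excluded. Thus $g>0$, and convexity gives $g'>0$. Now \eqref{ode} yields $g'/g\leq(g''/g')(1+2C(g')^{p-1})$. In other words,
\[
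\log\frac{g'}g+\frac{2C}{p-1}(g')^{p-1}
\]
is nondecreasing, and so $g'/g$ is bounded on $(-\infty,t_0]$.
\end{proof}

\noindent
Let $\Lambda$ be a wedge or the empty set. We denote by $\HH(\Lambda)$ the space of all $U\in H^1_\loc$ such that the trace of $U$ vanishes outside $\Lambda$, the integral $\int_{B_R^+}U^2d\mu$ grows at most polynomially in $R$, and
\begin{equation}\label{harm}
\int\nabla U\cdot\nabla\Phi\,d\mu=0\qquad\text{for all $\Phi\in\D_\Lambda$ with bounded support.}
\end{equation}
Taking $\Phi=\zeta^2U$ with a cut-off function $\zeta$, we get Caccioppoli's inequality
\begin{equation}\label{cacc}
\int_{B_R^+}|\nabla U|^2d\mu\leq\frac C{R^2}\int_{B_{2R}^+}U^2d\mu.
\end{equation}

\begin{proposition}\label{blow}
Let a wedge $\Lambda$, possibly a half-space, be tangent to $\Omega$ at $x_0$. Then there exist $r_n\to0$ and $0<c_n\leq Cr_n^{-K}$ such that $W_n=c_nW(z_0+r_n\,\cdot)$ converges weakly in $H^1_\loc$ to a function $U\neq0$, the traces converge in $L^2_\loc(\R^N)$, and
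\[
U,\partial_1U,\dots,\partial_NU\in\HH(\Lambda).
\]
\end{proposition}

\begin{proof}
Take $r_n\to0$ and $c_n=r_n^{\alpha/2}/g(\log r_n)$. Then
\[
\int_{B_R^+}W_n^2\,d\mu=\int_{-\infty}^{\log R}e^{2t}\,\frac{g(t+\log r_n)^2}{g(\log r_n)^2}\,dt.
\]
By Proposition \ref{doubling}, for each $R\geq1$ and large $n$ this is at most $R^{2K+2}$, and for $R=2$ it is at least $1$. The same proposition gives the bound on $c_n$.

By \eqref{ext} and \eqref{lin}, the functions $W_n$ and $\partial_iW_n$ solve linear problems over $(\Omega-x_0)/r_n$ with boundary potentials $b_n$ and $pb_n$, where $b_n=r_n^{2s}|u(x_0+r_n\,\cdot)|^{p-1}$. Since $u\in L^{p+1}$, we have $b_n\to0$ in $L^{N/(2s)}_\loc$. When we test with $\zeta^2W_n$ and $\zeta^2\partial_iW_n$, the potential terms are therefore absorbed by \eqref{sob}. So, for each $R$ and large $n$, both $W_n$ and $\partial_iW_n$ satisfy \eqref{cacc}. Hence they are bounded in $H^1_\loc$.

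Along a subsequence they converge to $U$ and $\partial_iU$, weakly in $H^1_\loc$ and strongly in each $L^2(B_R^+,\mu)$. By \eqref{trace} the traces converge in $L^2_\loc$. Thus $U\neq0$, the limits have polynomial growth, and their traces vanish outside $\Lambda$. They satisfy \eqref{harm} whenever the trace of $\Phi$ has compact support in $\Lambda$. A general $\Phi$ is approximated by its translates along the bisector of $\Lambda$, which have this property.
\end{proof}

\begin{lemma}\label{deriv}
Let $U\in\HH(\Lambda)\setminus\{0\}$.
\begin{itemize}
\item[(i)] Suppose that $\Lambda$ is invariant under translations by a subspace $L\subset\R^N$. Then derivatives along $L$ map $\HH(\Lambda)$ into itself. Some derivative of $U$ along $L$, possibly of order zero, is nonzero and invariant under $L$.
\item[(ii)] If $\Lambda\neq\emptyset$, the trace of $U$ is not identically zero.
\end{itemize}
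\end{lemma}

\begin{proof}
(i) The first assertion follows by applying \eqref{cacc} to difference quotients. By \eqref{cacc}, each derivative lowers the growth exponent of $\int_{B_R^+}U^2d\mu$ by $2$. So all derivatives along $L$ of high order vanish, and we take a nonzero one of maximal order.

(ii) Otherwise $U\in\HH(\emptyset)$. By (i) with $L=\R^N$, some nonzero $\partial_x^\beta U\in\HH(\emptyset)$ depends only on $y$, and so equals $cy^{2s}$ with $c\neq0$. Let $\Phi$ be smooth with bounded support, with trace supported in $\Lambda$ and of integral $1$. Testing \eqref{harm} with $\partial_x^\beta\Phi$ gives $0=\int\nabla(cy^{2s})\cdot\nabla\Phi\,d\mu=-2sc$, a contradiction.
\end{proof}

\noindent
We come to the central step.

\begin{proposition}\label{liouville}
Let $\Lambda=S_\theta\times\R^{N-2}$ with $\theta\neq\pi$. If $U,\partial_1U,\partial_2U\in\HH(\Lambda)$, then $U=0$.
\end{proposition}

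\begin{proof}
Assume that $U\neq0$.

\smallskip\noindent
\emph{Step 1: reduction to a homogeneous function of three variables.}
By Lemma \ref{deriv}(i) we may suppose that $U$ is independent of $x_3,\dots,x_N$, that is, $N=2$. Choose the axes so that the boundary rays of $S_\theta$ pass through $(k,\pm l)$, where $k,l>0$ and $k^2+l^2=1$. This is possible because $\theta\neq\pi$.

Let $\mathscr V$ be the space of functions in $H^1(\Sp^2_+,\nu)$ whose trace vanishes outside $S_\theta$. The Dirichlet form on $\mathscr V$ has an orthonormal basis of eigenfunctions in $L^2(\nu)$, with eigenvalues $\lambda_j(\lambda_j+2-2s)$, where $0<\lambda_j\to\infty$. By \eqref{harm}, the $j$-th coefficient of $U(r\,\cdot)$ is a combination of $r^{\lambda_j}$ and $r^{2s-2-\lambda_j}$. The second power has infinite energy at $0$, and polynomial growth leaves only finitely many $j$. So $U$ is a finite sum of homogeneous functions, each of which is a linear combination of dilates of $U$.

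The hypothesis is preserved by dilations, linear combinations and the reflection $x_2\mapsto-x_2$. Hence we may assume that $U=|z|^\lambda\psi(z/|z|)$, where $\lambda>0$ and $\psi\in\mathscr V\setminus\{0\}$ has parity $\epsilon\in\{1,-1\}$ in $x_2$. With $\kappa=\lambda(\lambda+2-2s)$,
\begin{equation}\label{eig}
\int_{\Sp^2_+}\big(\nabla\psi\cdot\nabla\phi-\kappa\psi\phi\big)d\nu=0\qquad\text{for all $\phi\in\mathscr V$.}
\end{equation}

\smallskip\noindent
\emph{Step 2: separation of variables.}
For $\xi,\eta\in(-\pi/2,\pi/2)$ put
\[
m_1(\xi)=\sqrt{l^2+k^2\cos^2\xi},\qquad m_2(\eta)=\sqrt{k^2+l^2\cos^2\eta}.
\]
The sphero-conal coordinates
\[
x_1=m_2(\eta)\sin\xi,\qquad x_2=m_1(\xi)\sin\eta,\qquad y=\cos\xi\cos\eta
\]
identify the square with $\Sp^2_+$, and the round metric becomes
\[
(k^2\cos^2\xi+l^2\cos^2\eta)\Big(\frac{d\xi^2}{m_1^2}+\frac{d\eta^2}{m_2^2}\Big).
\]
The vertices of the square correspond to $(\pm k,\pm l,0)$, and the side $\xi=\pi/2$ to the arc $x_1>k$ of the equator. If $\theta<\pi$, this side carries the natural boundary condition and the other three carry the Dirichlet condition. If $\theta>\pi$, the two conditions are interchanged.

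Let $d\nu_1=m_1^{-1}\cos^a\xi\,d\xi$ and $d\nu_2=m_2^{-1}\cos^a\eta\,d\eta$. Then \eqref{eig} reads
\begin{equation}\label{sep}
\iint\Big(m_1^2\psi_\xi\phi_\xi+m_2^2\psi_\eta\phi_\eta-\kappa(k^2\cos^2\xi+l^2\cos^2\eta)\psi\phi\Big)d\nu_1d\nu_2=0.
\end{equation}
The derivatives of $\psi$ lie in $L^2(\nu_1\otimes\nu_2)$, and so does $\psi$ by Poincar\'e's inequality. Consider the forms
\[
\int\big(m_1^2(E')^2-\kappa k^2\cos^2\xi\,E^2\big)d\nu_1,\qquad\int\big(m_2^2(G')^2-\kappa l^2\cos^2\eta\,G^2\big)d\nu_2
\]
with the boundary conditions just described. As $|a|<1$, they define regular Sturm--Liouville problems. Each has a complete system of eigenfunctions, with simple eigenvalues tending to $+\infty$. The second problem has the same condition at both ends, so its eigenfunctions are even or odd.

Expand $\psi$ in products of eigenfunctions and test \eqref{sep} with these products. We find that $\psi$ is a finite linear combination of products $E(\xi)G(\eta)$, where $E$ has some eigenvalue $h$, and $G$ has the eigenvalue $-h$ and the parity $\epsilon$.

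\smallskip\noindent
\emph{Step 3: the monodromy does not depend on $h$.}
Fix one such product. Substitute $t=-k^2\cos^2\xi$ in the equation for $E$, and $t=l^2\cos^2\eta$ in the equation for $G$. Both become the Heun equation
\begin{equation}\label{heun}
w''+\Big(\frac1{2(t+k^2)}+\frac{1-s}t+\frac1{2(t-l^2)}\Big)w'+\frac{h-\kappa t}{4t(t+k^2)(t-l^2)}\,w=0.
\end{equation}
Its exponents are $0$ and $\frac12$ at $-k^2$ and at $l^2$, and they are $0$ and $s$ at the origin. At infinity the indicial powers are $t^{\lambda/2}$ and $t^{s-1-\lambda/2}$. Near the origin the solutions are spanned by $w_0(t)$ and $t^sw_1(t)$, where $w_0,w_1$ are holomorphic and $w_0(0)=w_1(0)=1$. The Dirichlet condition selects $t^sw_1$. The natural condition, which for $E$ is $\cos^a\xi\,E'\to0$, selects $w_0$.

For $\xi\in(0,\pi/2)$ define two solutions of \eqref{heun} on $(-k^2,0)$ by
\[
A(t)=E(\xi),\qquad B(t)=E(-\xi),
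\]
and continue them to the upper half-plane. They have different exponents at $0$, so they form a basis. The solution $B$ has the same exponent at $0$ as $G$. Hence on $(0,l^2)$ it is a multiple of $G(\eta)$, $\eta\in(0,\pi/2)$.

Let $M_1,M_2,M_3$ be the operators of analytic continuation along positive simple loops around $-k^2,0,l^2$, reached from a base point through the upper half-plane. The first loop changes $\xi$ into $-\xi$, and the third changes $\eta$ into $-\eta$. Since $M_3$ has the eigenvalues $1$ and $-1$, there is $c\in\mathbb C$ such that
\begin{equation}\label{mono}
\begin{aligned}
M_1A&=B,&\qquad M_2A&=\tau_AA,&\qquad M_3A&=-\epsilon A+cB,\\
M_1B&=A,&M_2B&=\tau_BB,&M_3B&=\epsilon B.
\end{aligned}
\end{equation}
Here $(\tau_A,\tau_B)$ equals $(1,e^{2\pi is})$ if $\theta<\pi$, and $(e^{2\pi is},1)$ if $\theta>\pi$.

Continuation along a large circle is the operator $M_\infty=M_3M_2M_1$, for which
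\[
M_\infty A=\epsilon\tau_BB,\qquad M_\infty B=\tau_A(-\epsilon A+cB).
\]
Thus $M_\infty$ is not a multiple of the identity, and its trace is $c\tau_A$. The exponents at infinity show that this trace equals $e^{\pi i\lambda}+e^{\pi i(2s-\lambda)}$. So $c$, and with it all the coefficients in \eqref{mono}, are independent of $h$.

\smallskip\noindent
\emph{Step 4: only one value of $h$ occurs.}
Suppose that $h$ and $\tilde h$ both occur, with bases $(A,B)$ and $(\tilde A,\tilde B)$. Set $\Delta=A\tilde B-B\tilde A$. By Step 3, continuation along the three loops multiplies $\Delta$ by the determinants $-1$, $e^{2\pi is}$ and $-1$. Therefore
\[
H(t)=\frac{\Delta(t)}{(t+k^2)^{1/2}\,t^s\,(t-l^2)^{1/2}}
\]
is single-valued on $\mathbb C\setminus\{-k^2,0,l^2\}$. Since $\Delta$ is bounded near these three points and $s<1$, the singularities are removable. So $H$ is entire.

Equation \eqref{heun} has a Frobenius solution $R=t^{s-1-\lambda/2}(1+O(1/t))$ at infinity. It is an eigenvector of $M_\infty$, and it spans its eigenspace because $M_\infty$ is not scalar. The linear map $w\mapsto\tilde w$ which sends $A,B$ to $\tilde A,\tilde B$ intertwines the two monodromies. Hence $\tilde R$ is a multiple of the corresponding Frobenius solution for $\tilde h$. Complete $R$ to a basis $(R,S)$. All solutions of both equations are $O(|t|^{\lambda/2})$ as $t\to\infty$ with bounded argument. Consequently
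\[
\Delta=\text{const}\cdot(R\tilde S-S\tilde R)=O(|t|^{s-1}).
\]
By Liouville's theorem $H=0$. So $\tilde A=\gamma A$ and $\tilde B=\gamma B$ for some function $\gamma$. The ratio of the two Wronskians is $\gamma^2$, and it is constant by Abel's formula. Thus $A$ solves both equations, which gives $h=\tilde h$.

\smallskip\noindent
\emph{Step 5: conclusion.}
The eigenvalues in Step 2 are simple, so $\psi$ is a single product $E(\xi)G(\eta)$. Consider the side of the square which ends at $(\pi/2,\pi/2)$ and carries the natural condition. Along this side one factor is a nonzero constant, and the other is a nonzero multiple of $|t|^sw_1(t)$. Here $t=l^2-x_2^2$ if $\theta<\pi$, and $t=x_1^2-k^2$ if $\theta>\pi$. In both cases $t$ is a smooth coordinate on the equator near $(k,l)$. Writing $d$ for the distance to $\partial S_\theta$, we obtain $c_0>0$ with
\begin{equation}\label{sing}
|\nabla_xU(x,0)|\geq c_0\,d(x)^{s-1}\qquad\text{for $x\in S_\theta$ near $(k,l)$.}
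\end{equation}
On the other hand, let $v$ be the trace of $\zeta\partial_iU$, where $\zeta$ is a cut-off function. Then $v\in X_0(S_\theta)$, and
\[
\int_{S_\theta}\frac{v^2}{d^{2s}}\,dx\leq C\int_{S_\theta}\int_{\R^2\setminus S_\theta}\frac{|v(x)-v(x')|^2}{|x-x'|^{2+2s}}\,dx'dx<\infty.
\]
This contradicts \eqref{sing}, because $d^{-2}$ is not integrable near $(k,l)$.
\end{proof}

\section{Proof of Theorem \ref{main} concluded}

\noindent
Suppose that $u\neq0$ is a weak solution, and let $\Lambda$ be the wedge tangent to $\Omega$ at an edge point. After a translation and a rotation, Section 2 applies and $\Lambda=S_\theta\times\R^{N-2}$ with $\theta\neq\pi$. Proposition \ref{blow} provides $U\neq0$ with $U,\partial_1U,\partial_2U\in\HH(\Lambda)$. This contradicts Proposition \ref{liouville}. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
Bounded convex domains are strictly star-shaped. In case (i), any point in the relative interior of a face of dimension $N-2$ is an edge point. In case (ii), so is any boundary point with more than one supporting line.

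In case (iii), $\Omega$ is the intersection or the union of two half-spaces. An inversion centred on the exterior bisector maps it onto the intersection or the union of two balls whose boundaries cross transversally. This set is strictly star-shaped and has edge points. The Kelvin transform is an isometry of $\dot H^s(\R^N)$ and of $L^{p+1}(\R^N)$, see \cite{FW}. So it preserves weak solutions, and Theorem \ref{main} applies.
\end{proof}

\section{Proof of Theorem \ref{generic} concluded}

\noindent
We need two known regularity results.
\begin{itemize}
\item[(R1)] In a bounded $C^{1,1}$ domain, every weak solution of \eqref{prob} is bounded \cite{IMS} and belongs to $C^s(\R^N)$ \cite{RS1}.
\item[(R2)] Let $\Omega$ be bounded and smooth, and let $\beta>0$ be such that $\beta$, $\beta+s$ and $\beta+2s$ are not integers. If $v\in X_0(\Omega)$ and $(-\Delta)^sv$ agrees in $\Omega$ with a function in $C^\beta(\overline\Omega)$, then $v/d^s$ is of class $C^{\beta+s}$ near $\partial\Omega$, up to the boundary \cite{G,AR}.
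\end{itemize}

\begin{lemma}\label{expansion}
Let $\rho\in\PP^\infty$ and let $u\neq0$ be a weak solution in $\Omega_\rho$. Then there exist $\sigma\in\{s+1,s+2,\dots\}$, $b\in C(\Sp^{N-1})\setminus\{0\}$ and $C_0>0$ such that
\begin{equation}\label{exp}
\big|u\big((\rho(\omega)-t)\omega\big)-b(\omega)t^\sigma\big|\leq C_0t^{\sigma+s}\qquad\text{for $\omega\in\Sp^{N-1}$ and $0\leq t\leq\rho(\omega)$.}
\end{equation}
\end{lemma}

\begin{proof}
Let $\sigma=\sup\{\gamma:u=O(d^\gamma)\}$. By (R1), $\sigma\geq s$. By Proposition \ref{blow} and Lemma \ref{deriv}(ii), the functions $c_nu(x_0+r_n\,\cdot)$ have a nonzero limit, with $c_n\leq Cr_n^{-K}$. Hence $\sigma\leq K<\infty$. Choose $\beta\in(\sigma,p\sigma)$ as in (R2), so that $f(u)=O(d^\beta)$.

The function $f(u)$ need not be of class $C^\beta$, so we first correct it. Let $\Gamma$ be the Riesz kernel, $(-\Delta)^s\Gamma=\delta_0$. Take $\zeta\in C_c^\infty(\{|x|<1/2\})$ equal to $1$ near $0$, and write $(-\Delta)^s(\zeta\Gamma)=\delta_0-\phi$. Then $\phi=(-\Delta)^s((1-\zeta)\Gamma)$ is smooth, and $\phi$ and all its derivatives are $O(|x|^{-N-2s})$. For $i\in\mathbb Z$ put
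\[
f_i=f(u)1_{\{2^{-i}\leq d<2^{1-i}\}},\qquad\Gamma_i=\zeta(2^i\,\cdot)\Gamma,\qquad\phi_i=2^{iN}\phi(2^i\,\cdot).
\]
We have $\|f_i\|_\infty\leq C2^{-i\beta}$, and $f_i=0$ for all sufficiently negative $i$. Define
\[
w=\sum_i\Gamma_i*f_i,\qquad\tilde f=\sum_i\phi_i*f_i.
\]
The function $\Gamma_i*f_i$ is bounded by $C2^{-i(\beta+2s)}$, and it is supported in the part of $\Omega_\rho$ where $2^{-i-1}\leq d\leq2^{2-i}$. So $w=O(d^{\beta+2s})$. Since $\|D^j(\phi_i*f_i)\|_\infty\leq C_j2^{i(j-\beta)}$ for all $j$, we have $\tilde f\in C^\beta(\R^N)$. Finally, $(-\Delta)^sw=f(u)-\tilde f\in L^2(\R^N)$, so $w\in X_0(\Omega_\rho)$.

Thus $(-\Delta)^s(u-w)=\tilde f$ in $\Omega_\rho$, and (R2) applies to $u-w$. Near the boundary, $d$ is a smooth positive multiple of $t=\rho(x/|x|)-|x|$. Taylor's formula in $t$ gives
\[
u\big((\rho(\omega)-t)\omega\big)=\sum_{0\leq i<\beta+s}b_i(\omega)t^{s+i}+O(t^{\beta+2s})
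\]
with continuous $b_i$. By the definition of $\sigma$, some $b_i$ is not identically zero, and the first such index satisfies $s+i=\sigma$. By \eqref{poh} we have $b_0=0$. This proves \eqref{exp}.
\end{proof}

\noindent
Fix a countable base of nonempty open subsets of $\Sp^{N-1}$. For $O$ in this base, $\sigma\in\{s+1,s+2,\dots\}$ and $j\in\mathbb N$, let $\EE(O,\sigma,j)$ be the set of pairs $(\rho,u)$ such that $\rho\in\PP^\infty$, $u$ is a weak solution in $\Omega_\rho$, and \eqref{exp} holds with
\[
1/j\leq\rho\leq j,\qquad C_0\leq j,\qquad|b|\leq j,\qquad|b|\geq1/j\ \text{ on $O$.}
\]
By Lemma \ref{expansion}, every pair with $\rho$ smooth and $u\neq0$ lies in one of these countably many classes. Within each class the solutions are uniformly bounded. Since $\sigma>1$, we have
\[
\sigma':=\frac{\sigma+s}{1+s}<\sigma.
\]

\begin{lemma}\label{compare}
For each class $\EE(O,\sigma,j)$ there exist $C,\delta_*>0$ and an orthogonal projection $\Pi$ of finite rank in $L^2(\R^N)$ with the following property. If $(\rho_1,u_1)$ and $(\rho_2,u_2)$ belong to the class and $\delta=\|\rho_1-\rho_2\|_\infty<\delta_*$, then
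\begin{equation}\label{key}
\sup_O|\rho_1-\rho_2|^{\sigma'}\leq C\big(\delta^\sigma+\|\Pi u_1-\Pi u_2\|_2\big).
\end{equation}
\end{lemma}

\begin{proof}
All constants below depend only on the class. Let $v=u_1-u_2$ and $D=\Omega_{\rho_1}\cap\Omega_{\rho_2}$. By \eqref{exp} and the equations,
\[
|v|\leq e:=C\delta^\sigma\quad\text{outside $D$,}\qquad|(-\Delta)^sv|\leq C_1|v|\quad\text{in $D$.}
\]

We first bound $\|v\|_\infty$ from above. The function $\hat v=(v-e)^+-(-v-e)^+$ belongs to $X_0(D)$. It is a nondecreasing $1$-Lipschitz function of $v$, so testing with it gives $\|\hat v\|_{\dot H^s}\leq C\|v\|_2$. The space $X_0(\{|x|<j\})$ is compactly embedded in $L^2$. Hence, given $\eps>0$, there is $\Pi$ of finite rank with $\|w-\Pi w\|_2\leq\eps\|w\|_{\dot H^s}$ on this space. As $\|v-\hat v\|_2\leq Ce$, we get $\|v-\Pi v\|_2\leq C\eps\|v\|_2+Ce$. For $\eps$ small, this gives
\[
\|v\|_2\leq C(e+\|\Pi v\|_2).
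\]
The weak maximum principle in $D$ yields $|v|\leq e+C_1\Gamma*|v|$. Splitting $\Gamma$ at a small radius, we have $C_1\Gamma*|v|\leq\frac12\|v\|_\infty+C\|v\|_2$. Therefore
\begin{equation}\label{above}
\|v\|_\infty\leq C(\delta^\sigma+\|\Pi v\|_2).
\end{equation}

For the lower bound, take $\omega\in O$ with, say, $\ell=\rho_1(\omega)-\rho_2(\omega)>0$. Put $\varphi(t)=v((\rho_2(\omega)-t)\omega)$, and let $b^{(1)},b^{(2)}$ be the coefficients of $u_1,u_2$ in \eqref{exp}. For $\ell\leq t\leq1/j$,
\[
\varphi(t)=b^{(1)}(\omega)(t+\ell)^\sigma-b^{(2)}(\omega)t^\sigma+O(t^{\sigma+s}).
\]
So for $\ell\leq t\leq1/(2j)$,
\[
\varphi(t)-2^{-\sigma}\varphi(2t)=b^{(1)}(\omega)\big((t+\ell)^\sigma-(t+\ell/2)^\sigma\big)+O(t^{\sigma+s}),
\]
and thus
\[
2\|v\|_\infty\geq\frac{\ell\,t^{\sigma-1}}{2j}-C_2t^{\sigma+s}.
\]
Choose $t$ with $t^{1+s}=\ell/(4jC_2)$. This $t$ lies in $[\ell,1/(2j)]$ if $\delta_*$ is small. We obtain $\ell^{\sigma'}\leq C\|v\|_\infty$, and \eqref{key} follows from \eqref{above}.
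\end{proof}

\noindent
We can now prove the theorem for $m=\infty$. Fix a class $\EE(O,\sigma,j)$, and let $Z$ be the uniform closure of the set of functions $\rho$ which appear in it. It suffices to show that the closed set $Z\cap\PP^\infty$ has empty interior.

For each $\rho\in Z$ choose pairs $(\rho_n,u_n)$ in the class such that $\rho_n\to\rho$ uniformly and $\Pi u_n$ converges, and call the limit $\pi(\rho)$. The set $\pi(Z)$ is bounded in a space of dimension $r=\operatorname{rank}\Pi$. Inequality \eqref{key} remains true on $Z$, with $\pi(\rho_i)$ in place of $\Pi u_i$.

Let $L$ be a space of spherical polynomials of finite dimension $M>\sigma'r$. By analyticity, $\sup_O|\cdot|$ is a norm on $L$, and so it is equivalent to $\|\cdot\|_\infty$. Suppose that $\rho_0$ is an interior point of $Z\cap\PP^\infty$. Then $Z$ contains a ball $\mathscr B$ of the affine space $\rho_0+L$. Since $\sigma>\sigma'$, we can shrink $\mathscr B$ so that the term $\delta^\sigma$ in \eqref{key} is absorbed:
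\[
\|\rho_1-\rho_2\|_\infty^{\sigma'}\leq C\|\pi(\rho_1)-\pi(\rho_2)\|_2\qquad\text{for $\rho_1,\rho_2\in\mathscr B$.}
\]
For small $\eps>0$, the ball $\mathscr B$ contains at least $c\eps^{-M}$ points at mutual distance at least $\eps$. Their images are at mutual distance at least $\eps^{\sigma'}/C$, so there are at most $C\eps^{-\sigma'r}$ of them. As $\eps\to0$, this contradicts $M>\sigma'r$.

Finally let $2\leq m<\infty$. By (R1), the exceptional set is the union of the sets $A_j$ of those $\rho\in\PP^m$ for which there is a solution with $0<\|u\|_\infty\leq j$. We check that $A_j$ is closed in $\PP^m$. Let $\rho_n\in A_j$ converge to $\rho$, with solutions $u_n$. The quantities $\|(-\Delta)^{s/2}u_n\|_2^2=\int|u_n|^{p+1}dx$ are bounded above, and they are bounded away from zero by Sobolev's inequality. Since $|u_n|\leq j$, a subsequence converges weakly in $\dot H^s$ and strongly in $L^{p+1}$ to some $u\in X_0(\Omega_\rho)\setminus\{0\}$. The equation passes to the limit for test functions with compact support in $\Omega_\rho$, and these are dense by dilation. So $\rho\in A_j$.

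By the case $m=\infty$ and Baire's theorem, the smooth $\rho$ without nontrivial solutions are dense in $\PP^\infty$, and hence in $\PP^m$. Therefore each $A_j$ is nowhere dense. \qed

\end{document}
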